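\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Nash}{\mathcal{N}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Three-dimensional RCD spaces]{Compact three-dimensional RCD spaces with isometric circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

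\begin{abstract}
We classify, up to equivariant homeomorphism, the compact $\RCD(K,N)$ spaces of essential dimension three with an effective, isometric circle action. The spaces may be collapsed and may have boundary. Without boundary, we obtain exactly the list found by N\'u\~nez-Zimbr\'on for Alexandrov spaces. With boundary, there are spaces of infinite topological type, in which the fixed point set can be a Cantor set. We determine all of them and realize each one for every $N>3$.
\end{abstract}

\maketitle

\section{Introduction and results}

The $\RCD(K,N)$ condition expresses, for a metric measure space, that the Ricci curvature is at least $K$ and the dimension is at most $N$. It is satisfied by Alexandrov spaces and by Ricci limit spaces. Such a space has an \emph{essential dimension} $n\leq N$, and is called \emph{collapsed} if $n<N$. In this paper an \emph{$\RCD$ $3$-space} is a compact $\RCD(K,N)$ space of essential dimension $3$, where $K\in\R$ and $N<\infty$ are arbitrary. We call it \emph{closed} if none of its open subsets is homeomorphic to $\R^2\times[0,\infty)$. For $N=3$, spaces with empty boundary in the usual sense are closed, since their non-manifold points form a set of Hausdorff dimension at most one \cite{KM}.

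Non-collapsed $\RCD$ $3$-spaces without boundary are topological orbifolds (see \cite{BPS} and the account in \cite[Section 1]{BD}). Collapsed ones can be much more complicated. Following four-dimensional examples of Hupp, Naber and Wang \cite{HNW}, Zhou \cite{Z} constructed $\RCD$ $3$-spaces in which no open set is a manifold. We show that a circle of isometries makes a complete classification possible.

Circle actions on closed $3$-manifolds were classified by Raymond \cite{R} and Orlik and Raymond \cite{OR}. N\'u\~nez-Zimbr\'on extended their work as follows.

\begin{theorem}[N\'u\~nez-Zimbr\'on \cite{NZ}]\label{T:NZ}
Closed, connected Alexandrov $3$-spaces with an effective, isometric circle action are classified, up to weakly equivariant homeomorphism, by the tuples
\[
\left(b;(\varepsilon,g,f,t);\{(\alpha_i,\beta_i)\}_{i=1}^n;(r_1,\ldots,r_s)\right).
\]
The space with these invariants is an equivariant connected sum of a closed $3$-manifold and $(r_1+\cdots+r_s)/2$ copies of $\Susp(\R P^2)$.
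\end{theorem}

The first three entries are Raymond's invariants. The even numbers $r_i$ count the non-manifold points over the boundary circles of the orbit space. Later work treats local circle actions on Alexandrov $3$-spaces \cite{GN}, torus actions on Alexandrov $4$-spaces \cite{CNZ}, and $\RCD$ spaces of cohomogeneity one \cite{CNS}. Our first result replaces the sectional curvature bound in Theorem \ref{T:NZ} by a Ricci curvature bound, with no non-collapsing assumption.

\begin{theorem}\label{T:closed}
A closed $\RCD$ $3$-space with an effective, isometric circle action is equivariantly homeomorphic to a closed Alexandrov $3$-space with an isometric circle action. Thus Theorem \ref{T:NZ} holds for closed $\RCD$ $3$-spaces.
\end{theorem}

The action is not required to preserve the measure. If boundary is allowed, finitely many invariants no longer suffice. We write $X^*$ for the orbit space and $F^*$ for the image of the fixed point set. The orbits with finite, non-trivial isotropy form a set $E^*$ in the interior of $X^*$ and a set $SE^*$ in its boundary.

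\begin{definition}\label{D:adm}
An \emph{admissible weighted surface} is a compact, connected surface $Y$ with $\partial Y\neq\emptyset$, together with
\begin{itemize}
\item[(a)] a finite set $E^*\subset\inte Y$, with a Seifert weight at each of its points (see Section \ref{S:orbits});
\item[(b)] a closed set $F^*\subset\partial Y$ without isolated points;
\item[(c)] a relatively closed set $SE^*\subset\partial Y\setminus F^*$ with finitely many components, none of which is a point.
\end{itemize}
These sets may be empty. An \emph{isomorphism} is a homeomorphism that preserves all the data.
\end{definition}

\begin{theorem}\label{T:main}
Let $X$ be an $\RCD$ $3$-space with an effective, isometric circle action.
\begin{enumerate}
\item The orbit space $X^*$ is a compact surface. If $\partial X^*=\emptyset$, then $X$ is a closed $3$-manifold without fixed points, so it appears in Raymond's list. Otherwise $X^*$ is an admissible weighted surface, and the isotropy along $SE^*$ is $\Z_2$.
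\item If $\partial X^*\neq\emptyset$, the isomorphism class of $X^*$ is a complete invariant of $X$ up to equivariant homeomorphism.
\item For every $N>3$, every admissible weighted surface is the orbit space of such an $X$ that satisfies $\RCD(-1,N)$.
\item Equivariantly, $X$ is obtained from a compact Alexandrov $3$-space with an isometric circle action by removing at most countably many invariant open balls with disjoint closures. It is itself homeomorphic to an Alexandrov space if and only if the fixed point set has finitely many components.
\end{enumerate}
\end{theorem}

For example, the fixed point set can be a Cantor set. The theorem gives the exact list for each $N>3$, and for closed spaces also for $N=3$. For $N=3$ and non-empty boundary, all weighted surfaces in which $F^*$ has finitely many components occur (Proposition \ref{P:models}). We do not decide whether others occur in that case.

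The proof of Theorem \ref{T:NZ} starts from spaces of directions and conical neighborhoods, which are not available here. We start instead from the theorem of Bru\`e and Deng \cite{BD} that $\RCD$ spaces of essential dimension two are surfaces. The main work is to locate the isotropy on this surface. Finite isotropy is handled by non-branching and local simple connectivity, and fixed points by a gradient estimate for harmonic sections of flat line bundles. After that, uniqueness follows by the cross-section method of \cite{R,NZ}. The idea of making infinitely many holes by iterated surgery is due to Zhou \cite{Z}. We use a conformal surgery that is equivariant and works for all $N>3$.

Section \ref{S:prelim} collects the facts we need about $\RCD$ spaces and their quotients, and Section \ref{S:analysis} contains the analytic tools. In Section \ref{S:orbits} we describe the orbit space. Theorem \ref{T:closed} is proved in Section \ref{S:closed} and Theorem \ref{T:main} in Section \ref{S:general}. Section \ref{S:Borel} records a consequence for the Borel conjecture.

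\section{Equivariant RCD geometry}\label{S:prelim}

Let $(X,d,\m)$ be a compact $\RCD(K,N)$ space. Measures have full support and geodesics are minimizing. We may assume $K<0$ and $N\geq3$. We use the following results.

\begin{itemize}
\item[(F1)] If $n$ is the essential dimension, then at almost every $x$ all measured tangent cones are Euclidean $\R^n$, and $r^{-n}\m(B_r(x))$ has a positive, finite limit as $r\to0$. The tangent module has dimension $n$ \cite{BS,AHT,GP}.
\item[(F2)] Geodesics do not branch \cite{D}.
\item[(F3)] For each $x$ and $R>0$ there is $r>0$ such that loops in $B_r(x)$ are contractible in $B_R(x)$ \cite{W}.
\item[(F4)] If $n=2$, then $X$ is a topological surface, possibly with boundary \cite[Theorem 1.1]{BD}.
\item[(F5)] The fixed point set of a non-trivial isometry is null \cite{So}. If $G$ is a compact group of isometries, $\m$ can be replaced by an equivalent $G$-invariant measure for which $X$ is still $\RCD(K,N)$ \cite{SR}. With the push-forward of this measure, $X/G$ is $\RCD(K,N)$ \cite{GKMS}.
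\end{itemize}

From now on circle actions are effective, isometric and, by (F5), measure preserving. Let $\pi:X\to X^*$ be the orbit map and write $A^*=\pi(A)$. We use the topological slice theorem \cite[Chapter II]{Br}. The set $P$ of \emph{principal} points, those with trivial isotropy, is open by that theorem and dense by (F5).

\begin{lemma}\label{L:surface}
If the circle acts on an $\RCD$ $3$-space $X$, then $X^*$ has essential dimension $2$. In particular, it is a compact surface.
\end{lemma}

\begin{proof}
Let $k$ be the essential dimension of $X^*$. Choose $x\in P$ such that all tangent cones are $\R^3$ at $x$ and $\R^k$ at $x^*$. Any sequence of blow-ups at $x$ subconverges equivariantly to $\R^3$ with a closed group $H$ of isometries, and $\R^3/H=\R^k$ \cite{FY}. Each coordinate of the quotient map $\R^3\to\R^k$ is $1$-Lipschitz and isometric on some line, hence affine. So the quotient map is an orthogonal projection and $H(0)$ is a $(3-k)$-plane.

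It follows that all tangent cones of the orbit $S^1(x)$, with the restricted distance, are $\R^{3-k}$. Since the orbit is connected, $k<3$. Since it is homogeneous, the convergence to the tangent cone is uniform. By the metric Reifenberg theorem \cite[Theorem A.1.1]{CC}, the orbit is a topological $(3-k)$-manifold. Hence $k=2$, and (F4) applies.
\end{proof}

The next statement is a form of Kleiner's isotropy lemma.

\begin{lemma}\label{L:convex}
Geodesics of $X^*$ with endpoints in $P^*$ lie in $P^*$. Hence every loop in $X^*$ is a uniform limit of loops in $P^*$, and the same holds for paths with given endpoints in $P^*$.
\end{lemma}

\begin{proof}
Lift the geodesic to a geodesic $\gamma:[0,1]\to X$ of the same length. If $g$ fixes $\gamma(t)$ with $0<t<1$, then $\gamma|_{[0,t]}$ followed by $g\gamma|_{[t,1]}$ also realizes the distance between the two orbits. By (F2), $g$ fixes $\gamma(1)$, so $g=1$. For the second claim, use geodesic polygons with vertices in $P^*$.
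\end{proof}

\section{Volume and holonomy near a point}\label{S:analysis}

In this section $X$ is a compact $\RCD(K,N)$ space of essential dimension $n\geq2$, with no action, and constants may depend on $X$. We use the second order calculus and Bochner inequality of \cite{Gi}. We write $P_t$ for the heat semigroup and $H_t$ for its kernel, and use the Gaussian bounds on $H_t$ and $|\nabla H_t|$ from \cite{JLZ}. By \cite{MN}, around any point there are cut-off functions $0\leq\chi_r\leq1$, equal to $1$ on $B_r$ and supported in $B_{2r}$, with $r|\nabla\chi_r|+r^2|\Delta\chi_r|\leq C$.

\subsection{Volume decay}
We need an upper volume bound at every point. The two lemmas leading to it are auxiliary, and we claim no novelty for them. An identity for the logarithmic density, combined with entropy estimates, appears in recent work of Ren \cite{Ren}; see also \cite{BGHZ}. The first step of Lemma \ref{L:volume} adapts an argument of Bamler \cite{Ba}.

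Almost every pair $(x,y)$ is joined by a unique geodesic $\gamma=\gamma^{xy}:[0,1]\to X$. Its velocity $\gamma'_\tau$ means $\tau^{-1}\nabla(d_x^2/2)$ for $\tau\geq1/2$ and $-(1-\tau)^{-1}\nabla(d_y^2/2)$ for $\tau<1/2$, evaluated at $\gamma_\tau$. For a test function $\phi$ and almost every pair, $\phi\circ\gamma\in W^{2,1}(0,1)$ and
\begin{equation}\label{E:GT}
(\phi\circ\gamma)'=\langle\nabla\phi,\gamma'\rangle,\qquad(\phi\circ\gamma)''=\Hess\phi(\gamma',\gamma')
\end{equation}
almost everywhere, the first identity holding also at $\tau=0,1$. This is the differentiation formula of \cite{GT}, applied to the contraction of an arbitrary measure of bounded density towards $x$ for $\tau\geq1/4$, and towards $y$ for $\tau\leq3/4$. The measure contraction property and doubling give, for $G\geq0$, $r\leq1$ and $\tau\in[0,1]$,
\begin{equation}\label{E:segment}
\int_X\frac1{\m(B_r(x))}\int_{B_r(x)}G(\gamma^{xy}_\tau)\,d\m(y)\,d\m(x)\leq C\int_XG\,d\m .
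\end{equation}
Put
\[
k_r(x,y)=\Big(1-\frac{d(x,y)^2}{r^2}\Big)_+,\quad V_r(x)=\int k_r(x,y)\,d\m(y),\quad w_r=\log\frac{V_r}{r^n}.
\]
By doubling, $V_r(x)$ is comparable to $\m(B_r(x))$.

\begin{lemma}\label{L:density}
As $r\to0$, the functions $w_r$ converge in $L^1$ to some $w\in L^2$, and
\[
\int w\,\Delta\phi\,d\m=\int\tr\Hess\phi\,d\m\qquad\text{for all }\phi\in D(\Delta).
\]
\end{lemma}

\begin{proof}
For an integrable symmetric $2$-tensor $A$ set
\[
T_r(A)=\int_X\frac2{r^2V_r(x)}\int_{B_r(x)}\int_0^1A(\gamma',\gamma')\,d\tau\,d\m(y)\,d\m(x).
\]
By \eqref{E:segment}, $|T_r(A)|\leq C\|A\|_1$. We claim that $T_r(A)\to\int\tr A\,d\m$. By density it suffices to take $A=\psi\,du\otimes du$, with $\psi$ continuous and $u$ a test function. By \eqref{E:GT} and \eqref{E:segment}, replacing $(u\circ\gamma)'$ by $u(y)-u(x)$ changes $T_r(A)$ by $O(r)$. Replacing $\psi(\gamma_\tau)$ by $\psi(x)$ changes it by $o(1)$. At almost every $x$, the blow-ups of $u$ are linear functions on $\R^n$ of slope $|\nabla u|(x)$, by (F1) and \cite[Theorem 10.2]{Ch}. Over the Euclidean unit ball, $2\int y_1^2=\int(1-|y|^2)$. Therefore
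\[
\frac2{r^2V_r(x)}\int_{B_r(x)}(u(y)-u(x))^2\,d\m(y)\longrightarrow|\nabla u|^2(x),
\]
and the claim follows by dominated convergence.

Let $\phi$ be a finite sum of eigenfunctions. For almost every $x$,
\begin{align*}
\langle\nabla V_r,\nabla\phi\rangle(x)&=\frac2{r^2}\int_{B_r(x)}(\phi\circ\gamma^{xy})'(0)\,d\m(y),\\
\int k_r(x,y)\Delta\phi(y)\,d\m(y)&=\frac2{r^2}\int_{B_r(x)}(\phi\circ\gamma^{xy})'(1)\,d\m(y).
\end{align*}
Subtract, divide by $V_r(x)$ and integrate. This gives
\begin{equation}\label{E:wr}
\int w_r\Delta\phi\,d\m=T_r(\Hess\phi)-\iint\frac{k_r(x,y)}{V_r(x)}\Delta\phi(y)\,d\m(y)\,d\m(x).
\end{equation}
The Bochner inequality and the spectral gap give $\|\Hess\phi\|_2\leq C\|\Delta\phi\|_2$, so the right side is at most $C\|\Delta\phi\|_2$ in absolute value. By duality, $w_r$ minus its mean is bounded in $L^2$. By (F1), $w_r$ converges almost everywhere to a finite function $w$, so the means are bounded too. Hence $w\in L^2$ and $w_r\to w$ in $L^1$. The last term of \eqref{E:wr} tends to $\int\Delta\phi\,d\m=0$. This proves the identity for our $\phi$, and by density on $D(\Delta)$.
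\end{proof}

\begin{lemma}\label{L:volume}
For every $z\in X$ we have $\m(B_r(z))=O(r^n)$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $\Nash(y,t)=-\int H_t(y,\cdot)\log H_t(y,\cdot)\,d\m$ for $0<t\leq1$. The Gaussian bounds give
\begin{equation}\label{E:nash}
|\Nash(y,t)-\log\m(B_{\sqrt t}(y))|\leq C.
\end{equation}
Write $\Nash(t)=\Nash(z,t)$ and $W(t)=P_tw(z)$.

\emph{Step 1.} Let $e$ be a measurable unit vector field. The reverse Poincar\'e inequality $|\nabla P_\tau f|^2\leq(\frac1{2\tau}+C)P_\tau(f^2)$ shows that, for almost every $y$,
\[
\Big(\int f\,\langle\nabla_yH_\tau(y,\cdot),e\rangle\,d\m\Big)^2\leq\Big(\frac1{2\tau}+C\Big)\int f^2H_\tau(y,\cdot)\,d\m .
\]
Let $f$ run through a countable dense subset of $L^2$, use duality, and sum over an orthonormal frame. We obtain
\[
J_\tau(y):=\int\frac{|\nabla_yH_\tau(y,\cdot)|^2}{H_\tau(y,\cdot)}\,d\m\leq\frac n{2\tau}+C.
\]
A positive solution $u$ of the heat equation satisfies $(\partial_\tau-\Delta)(-u\log u)=|\nabla u|^2/u$. Apply this to $u=H_\tau(\cdot,y')$ and integrate over $y'$. For $s<t$ this gives
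\[
\Nash(t)-P_{t-s}\big(\Nash(\cdot,s)\big)(z)=\int_s^tP_{t-\tau}J_\tau(z)\,d\tau\leq\frac n2\log\frac ts+C.
\]
By \eqref{E:nash}, $\Nash(\cdot,s)\leq w_{\sqrt s}+\frac n2\log s+C$. Letting $s\to0$, we get
\begin{equation}\label{E:step1}
\Nash(t)-W(t)\leq\tfrac n2\log t+C.
\end{equation}

\emph{Step 2.} Put $\rho=H_t(z,\cdot)$ and
\[
I=\Nash'=\int|\nabla\log\rho|^2\rho\,d\m,\qquad h=\Big(\int|\Hess\log\rho|^2\rho\,d\m\Big)^{1/2}.
\]
By Lemma \ref{L:density} and the chain rule,
\[
W'=\int\tr\Hess\rho\,d\m=I+\int\rho\,\tr\Hess\log\rho\,d\m\geq I-\sqrt n\,h.
\]
Together with \eqref{E:step1}, this yields $\int_t^1\sqrt n\,h\,d\tau\geq\frac n2\log\frac1t-C$. Since $2\tau h^2\geq2\sqrt n\,h-\frac n{2\tau}$, we deduce
\[
\int_t^12\tau h^2\,d\tau\geq\frac n2\log\frac1t-C.
\]
The Bochner inequality for $\log\rho$ gives both $-I'\geq2h^2+2KI$ and $-I'\geq\frac2NI^2+2KI$. The second implies $tI(t)\leq C$. The first then implies
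\[
\int_t^12\tau h^2\,d\tau\leq-\int_t^1\tau I'\,d\tau+C\leq\Nash(1)-\Nash(t)+C.
\]
Thus $\Nash(t)\leq\frac n2\log t+C$, and \eqref{E:nash} finishes the proof.
\end{proof}

\subsection{Flat line bundles}
Call a point $z$ \emph{thin} if $\m(B_r(z))=O(r^3)$. Fix $\beta$ with $\frac{N-2}{N-1}<\beta<1$. By \cite[Section 3]{GV}, a real harmonic function $u$ on an open subset of $X$ satisfies, in the weak sense,
\begin{equation}\label{E:kato}
\Delta|\nabla u|^\beta\geq\beta K|\nabla u|^\beta .
\end{equation}
We extend this inequality across thin points. The use of a refined Kato inequality for such a purpose is familiar from work on removable singularities; compare \cite{HS,AS}.

\begin{proposition}\label{P:holonomy}
Let $B=B_R(z)$ with $\overline B\neq X$. There is $\epsilon>0$, depending only on $X$ and $B$, with the following property. Let $Z\subset B$ be a finite set of thin points, and let $L$ be a flat Hermitian line bundle over $B\setminus Z$ with holonomy in the $k$th roots of unity, $k\geq2$. Suppose $L$ has a locally Lipschitz section $s$ with $|s|\leq1$ and
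\[
\int_B\big(|\nabla s|^2+(1-|s|)^2\big)\,d\m<\epsilon .
\]
Then all loops in $B_\delta(z)\setminus Z$ have trivial holonomy, where $\delta=\min\{\frac R{16},\frac1{2k}\}$.
\end{proposition}

\begin{proof}
Minimize the energy among the sections $s+\sigma$, where $\sigma$ is Lipschitz with compact support in $B\setminus Z$. Radial projection onto the unit disk preserves this class and does not increase the energy. The Poincar\'e inequality for $|\sigma|$ gives $\|\sigma\|_2\leq C\|\nabla\sigma\|_2$. Hence a minimizing sequence converges in $W^{1,2}$ to a section $u$ which is harmonic in flat trivializations and satisfies
\begin{equation}\label{E:small}
|u|\leq1,\qquad\|\nabla u\|_2^2+\|1-|u|\|_2^2\leq C\epsilon .
\end{equation}

The function
\[
v=\int_0^{2\pi}|\nabla\operatorname{Re}(e^{i\theta}u)|^\beta\,d\theta
\]
is independent of the trivialization and comparable to $|\nabla u|^\beta$. By \eqref{E:kato} and a partition of unity,
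\begin{equation}\label{E:sub}
\int v\,\Delta\phi\,d\m\geq\beta K\int v\phi\,d\m
\end{equation}
for all Lipschitz $\phi\geq0$ with bounded Laplacian and compact support in $B\setminus Z$.

We claim that the support may meet $Z$. Let $A_r$ be the annulus with radii $r$ and $2r$ about a point of $Z$. As $|u|\leq1$, the Caccioppoli inequality gives $\int_{A_r}|\nabla u|^2\leq Cr^{-2}\m(B_{4r})$. By H\"older's inequality and thinness, $\int_{A_r}v=O(r^{3-\beta})$. Now multiply $\phi$ by $1-\chi_r$ at each point of $Z$. The terms of \eqref{E:sub} containing derivatives of $\chi_r$ are $O(r^{-2}\int_{A_r}v)=O(r^{1-\beta})$. They tend to zero, which proves the claim.

Let $\eta=\chi_{R/2}$ be centered at $z$, and let $q\in B_{R/4}(z)$. Apply \eqref{E:sub} to $\phi=\eta H_t(q,\cdot)$. Outside $B_{R/2}(z)$, the kernel and its gradient are bounded uniformly for $t\leq1$. Hence
\[
\frac d{dt}P_t(\eta v)(q)\geq\beta K\,P_t(\eta v)(q)-C\|v\|_1 .
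\]
Integrating from $t$ to $1$ and letting $t\to0$ gives $v\leq C\|v\|_1$ on $B_{R/4}(z)$. So $|\nabla u|\leq C\sqrt\epsilon$ there, with $C$ independent of $Z$ and $L$. For small $\epsilon$, the section $u$ is therefore locally $\frac12$-Lipschitz on $B_{R/4}(z)\setminus Z$.

For $q\notin Z$, consider the points $p$ such that some geodesic from $q$ to $p$ meets $Z$. By (F2) they lie on finitely many geodesics, so they form a nowhere dense set. It follows that $|u|$ is $\frac12$-Lipschitz on $B_{R/8}(z)\setminus Z$. By \eqref{E:small}, $|u|\geq\frac12$ there if $\epsilon$ is small. Following $u$ around a rectifiable loop $c$ in this set, we find
\begin{equation}\label{E:hol}
|\mathrm{hol}(c)-1|\leq\mathrm{length}(c).
\end{equation}

Finally, replace a loop in $B_\delta(z)\setminus Z$ by a fine inscribed geodesic polygon with the same holonomy. Join its vertices to one point of $B_\delta(z)$ by geodesics that avoid $Z$. The resulting triangles lie in $B_{2\delta}(z)$ and have length less than $6\delta\leq3/k$. A $k$th root of unity other than $1$ is at distance at least $4/k$ from $1$. By \eqref{E:hol}, each triangle has trivial holonomy.
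\end{proof}

\begin{corollary}\label{C:degree}
Let $z$ be thin, let $\vartheta$ be a continuous map from a punctured neighborhood of $z$ to $S^1$, and let $j\geq1$. Then $\vartheta$ cannot have degree $j$ on loops contained in arbitrarily small neighborhoods of $z$.
\end{corollary}

\begin{proof}
After an approximation, $\vartheta$ is locally Lipschitz. Take a small ball $B$ about $z$ and $Z=\{z\}$. The multivalued function $\vartheta^{1/k}$ is a unit section of a flat line bundle, whose holonomy is non-trivial on loops of degree $j$ when $k>j$. For $s=(1-\chi_r)\vartheta^{1/k}$, the integral in Proposition \ref{P:holonomy} is at most $Cr+C(r)k^{-2}$. Choose $r$ small and then $k$ large, and apply the proposition.
\end{proof}

\section{Orbit types and orbit space}\label{S:orbits}

Throughout this section the circle acts on an $\RCD$ $3$-space $X$.

\subsection{Finite isotropy}
Suppose $x$ has isotropy $\Gamma=\Z_k$ with $k\geq2$. Take a small neighborhood $U$ of $x^*$, homeomorphic to a plane if $x^*$ is an interior point and to a closed half-plane otherwise. By the slice theorem, $\pi^{-1}(U)=S^1\times_\Gamma\Sigma$ for a $\Gamma$-space $\Sigma\ni x$ with $\Sigma/\Gamma=U$. Over $U\cap P^*$, the map $\Sigma\to U$ is a $\Gamma$-covering. The set
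\[
O=\{e^{it}\sigma:|t|<\pi/k,\ \sigma\in\Sigma\}\cong(-\pi/k,\pi/k)\times\Sigma
\]
is a $\Gamma$-invariant open neighborhood of $x$. By (F3), choose $r$ so that $B_r(x)\subset O$ and loops in $B_r(x)$ contract in $O$. Put $U'=B_r(x^*)$.

\begin{lemma}\label{L:curve}
Let $J\subset U\cap P^*$ be either a loop in $\inte U$ with trivial monodromy, or a properly embedded ray in $U$ starting on $\partial U$. If $y\in U'$ is not principal, then a path in $U$ from $x^*$ to $y$ cannot have intersection number $\pm1$ with $J$.
\end{lemma}

\begin{proof}
Join $x$ inside $B_r(x)$ to a point over $y$, and project this path to a path $c$ in $\Sigma$. Some $g\neq1$ in $\Gamma$ fixes both endpoints of $c$. By the choice of $r$, the loop formed by $c$ and $gc$ is contractible in $\Sigma$.

The curve $J$ has a lift $\tilde J$ which is again a loop or a proper ray. Near the translates $h\tilde J$, $h\in\Gamma$, the space $\Sigma$ is a surface, and we orient it by pulling back an orientation of $U$. Thus the intersection numbers $a(h)=c\cdot h\tilde J$ are defined, and are invariant under homotopies of $c$ with fixed endpoints. Hence $a(h)=gc\cdot h\tilde J=a(g^{-1}h)$. The intersection number in $U$ equals $\sum_ha(h)$, so it is divisible by the order of $g$.
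\end{proof}

\begin{lemma}\label{L:finite}
For small $U$, one of the following holds.
\begin{enumerate}
\item The point $x^*$ is interior, $U\setminus\{x^*\}\subset P^*$, and $\Sigma$ is a disk on which $\Gamma$ acts by rotations.
\item The point $x^*$ is on the boundary and $k=2$. The set $U\setminus P^*$ is an interval in $\partial U$ which is not a point. The slice $\Sigma$ consists of two copies of $U$, glued along this interval and interchanged by $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: interior non-principal orbits do not accumulate at $x^*$.} Suppose $y_0,\ldots,y_k\in U'\setminus\{x^*\}$ are distinct, interior and non-principal. By Lemma \ref{L:convex} there are loops $J_i$ in $P^*\cap\inte U$ with winding number $1$ about $y_i$, and $0$ about $x^*$ and the other $y_j$. Two of them, $J_i$ and $J_j$, have the same monodromy in $\Z_k$. Join them by a path $b$ in $P^*\cap\inte U$, again by Lemma \ref{L:convex}. The loop $J_i\,b\,J_j^{-1}b^{-1}$ and the point $y_i$ contradict Lemma \ref{L:curve}. After shrinking $U$, we may thus assume $\inte U\setminus\{x^*\}\subset P^*$.

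\emph{Step 2: if $U\setminus\{x^*\}\subset P^*$, then $\Sigma\setminus\{x\}$ is connected.} Otherwise $O\setminus S^1(x)$ has several components, and $\Gamma$ permutes them transitively. So each $y\neq x^*$ near $x^*$ has, in every component, a lift at distance $d(x^*,y)$ from $x$. A continuous function on a surface is not locally injective, so there are distinct $y',y''$ at the same small distance from $x^*$. Choose such lifts $p',p''$ in one component, and such a lift $q$ of $y'$ in another. Geodesics from $q$ to $p'$ or $p''$ stay in $O$, so they meet $S^1(x)$. Hence both broken geodesics $qxp'$ and $qxp''$ minimize, contradicting (F2).

If $x^*$ is interior, $\Sigma\setminus\{x\}$ is therefore the connected $k$-fold cover of a punctured disk, and (1) follows. Assume from now on that $x^*\in\partial X^*$.

\emph{Step 3: near $x^*$, the non-principal orbits form an interval which is not a point.} Let $y\in U'\cap\partial U$ be non-principal. If a point of $\partial U$ between $x^*$ and $y$ were principal, the vertical ray from that point would contradict Lemma \ref{L:curve}. So, for small $U$, the set $U\setminus P^*$ is an interval. It is not $\{x^*\}$ by Step 2, because a half-plane minus a boundary point is simply connected.

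\emph{Step 4: $k=2$.} Suppose $k\geq3$. The quotient $X/\Z_2$ is an $\RCD$ $3$-space with an action of $S^1/\Z_2$. Its non-principal orbits are those whose isotropy in $X$ has more than two elements. By Step 3 for this action, such orbits fill an arc of $\partial U$. Move $x^*$ to the middle of that arc and choose $\Gamma$, $U$ and $O$ anew. Then all isotropy groups over $\partial U$ have order at least three, and $\Gamma$ permutes the components of $O\cap P$ freely.

Take $p\in P$ near $x$, and a non-principal point $x'$ closest to $p$. If $g\neq1$ fixes $x'$, a geodesic from $p$ to $gp$ must leave $P$. So the broken geodesic from $p$ through $x'$ to $gp$ minimizes. Two different choices of $g$ contradict (F2).

Thus $k=2$. Since $U\cap P^*$ is contractible, the covering over it has two sheets. Each extends continuously over $U\setminus P^*$, where the fibers are points. This gives (2).
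\end{proof}

The orbits in (1) are \emph{exceptional} and form $E^*$. Those in (2) are \emph{special exceptional} and form $SE^*$. In case (1), given a local orientation of $X^*$, the element $e^{2\pi i/k}$ rotates $\Sigma$ by $2\pi\nu/k$ for a unit $\nu$ modulo $k$. The \emph{Seifert weight} of the orbit is the pair $(k,\nu)$, with the convention that $\nu$ changes sign with the local orientation. It is equivalent to the usual Seifert invariants.

\subsection{Fixed points}

\begin{proposition}\label{P:orbit}
The orbit space has the following properties.
\begin{enumerate}
\item $F^*\subset\partial X^*$.
\item $E^*$ is finite.
\item $F^*$ has no isolated points.
\item $SE^*$ is closed in $\partial X^*\setminus F^*$ and has finitely many components, none of which is a point.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{L:volume}, all points of $X$ are thin. If $z$ is fixed, then $\pi^{-1}(B_r(z^*))=B_r(z)$, so $z^*$ is a thin point of $X^*$.

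(1) If $z^*$ were interior, the angle function of a chart centered at $z^*$ would contradict Corollary \ref{C:degree}, applied to $X^*$.

(2) By Lemma \ref{L:finite}, $E^*$ can accumulate only at a point $z^*\in F^*$. In that case $\partial X^*\neq\emptyset$ by (1). Let $D$ be a small closed disk about an exceptional orbit. The solid torus $\pi^{-1}(D)=S^1\times_\Gamma\tilde D$ is covered by $S^1\times\tilde D$, and its core does not lift to a loop. Over $\partial D$, this covering is pulled back from the cyclic covering $\partial\tilde D\to\partial D$. The latter extends over $X^*\setminus\inte D$, because that surface has another boundary component. Pulling back and gluing, we get a covering of $X$. So no exceptional orbit is contractible in $X$. By (F3), there are none near $z$.

(3) Suppose $z^*$ is isolated in $F^*$. By (1) and (2), it has a half-disk neighborhood $U$ such that all isotropy groups over $U\setminus\{z^*\}$ lie in $\Z_2$. Over this contractible set, $X/\Z_2$ is a principal circle bundle, hence trivial. This gives a continuous map $\vartheta:\pi^{-1}(U)\setminus\{z\}\to S^1$ with $\vartheta(gp)=g^2\vartheta(p)$. It has degree two on principal orbits, contradicting Corollary \ref{C:degree}.

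(4) In view of Lemma \ref{L:finite}, only finiteness needs proof. If there are infinitely many components, a sequence of them shrinks to a point $z^*$. By Lemma \ref{L:finite}, $z$ is fixed. Choose a small ball $B$ about $z$, and let $\epsilon,\delta$ be as in Proposition \ref{P:holonomy} with $k=2$. Since $z$ is thin, there is $r<\delta$ with $\int(|\nabla\chi_r|^2+\chi_r^2)\,d\m<\epsilon$.

Take a component $A\subset B_r(z^*)$ of $SE^*$, and let $Z$ consist of the at most two fixed points over the ends of $A$. The set $\pi^{-1}(A)$ is closed in $X\setminus Z$. By Lemma \ref{L:finite}(2), it locally divides $X$ into two sides. The locally constant functions on its complement that change sign across it are the parallel sections of a flat line bundle $L$ over $X\setminus Z$, with holonomy in $\{\pm1\}$. The function $1-\chi_r$ vanishes near $\pi^{-1}(A)$, so it defines a section of $L$ as in Proposition \ref{P:holonomy}.

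Now take a principal point $p$ in the slice at a point over $A$. Cross $\pi^{-1}(A)$ once inside the slice to reach $(-1)\cdot p$, and return along half an orbit. This loop can be taken in $B_\delta(z)\setminus Z$ and has holonomy $-1$, a contradiction.
\end{proof}

\section{Topological and equivariant classification of closed spaces}\label{S:closed}

We first show that the weighted orbit space determines the action. This step does not use closedness.

\begin{proposition}\label{P:section}
Let the circle act on an $\RCD$ $3$-space $X$ with $\partial X^*\neq\emptyset$. Let $D$ be a union of small disjoint closed disks about the points of $E^*$, and put $Y_1=X^*\setminus\inte D$. Then the orbit map has a cross-section over $Y_1$, which can be prescribed over $\partial D$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:finite}, local cross-sections exist over $Y_1\setminus F^*$. We claim that any two differ by a unique continuous map $h$ to $S^1$. This is clear over $P^*$. Near a point of $SE^*$, composing with the projection of the tube to $S^1/\Z_2$ shows that $h^2$ extends continuously. On the connected set $U\cap P^*$, the map $h$ agrees with a continuous square root of this extension, so $h$ extends too.

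The transition maps of local cross-sections thus define a principal circle bundle over $Y_1\setminus F^*$, whose sections are the cross-sections of the action. The obstruction to extending a section from $\partial D$ lies in
\[
H^2(Y_1\setminus F^*,\partial D;\Z)\cong H^2(Y_1,\partial D;\Z)=0,
\]
where we use $F^*\subset\partial X^*\neq\emptyset$. Finally, any cross-section extends continuously over $F^*$, since $d(p,z)=d(p^*,z^*)$ for a fixed point $z$.
\end{proof}

\begin{corollary}\label{C:unique}
Let the circle act on $\RCD$ $3$-spaces $X$ and $X'$ whose orbit spaces have boundary. Every isomorphism $\Psi$ of their weighted orbit spaces is induced by an equivariant homeomorphism $X\to X'$.
\end{corollary}

\begin{proof}
Over each disk of $D$, the map $\Psi$ lifts to the slices, which are cyclic branched covers. The lift is $\Gamma$-equivariant because the Seifert weights agree. We obtain an equivariant homeomorphism $\Phi$ over $D$.

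Choose a cross-section $\sigma$ of $X$ over $Y_1$. By Proposition \ref{P:section}, $X'$ has a cross-section $\sigma'$ over $\Psi(Y_1)$ with $\sigma'\circ\Psi=\Phi\circ\sigma$ on $\partial D$. Extend $\Phi$ by $\Phi(g\sigma(y))=g\sigma'(\Psi(y))$. This is a well-defined bijection because $\Psi$ preserves isotropy groups. It is continuous because $(g,y)\mapsto g\sigma(y)$ is a quotient map on the compact space $S^1\times Y_1$. By compactness it is a homeomorphism.
\end{proof}

\begin{proposition}\label{P:models}
Let $Y$ be an admissible weighted surface in which $F^*$ has finitely many components. Then $Y$ is the orbit space of a circle action on a compact Riemannian $3$-orbifold $X_0$ with $\Ric>-g$. The boundary of $X_0$ is totally geodesic, and its only singularities are finitely many interior points modeled on $\R^3/\pm1$. In particular, $X_0$ is an Alexandrov space and an $\RCD(-1,3)$ space.
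\end{proposition}

\begin{proof}
Finitely many corners divide $\partial Y$ into fixed, special exceptional and principal sides, with adjacent sides of different types. By admissibility, the isotropy at a corner is the larger of the isotropy groups of its two sides. Choose collar coordinates along the sides that form product charts $[0,1)^2$ at the corners.

Take the trivial circle bundle over $Y\setminus\inte D$, with fiber coordinate $\theta$, and glue in solid tori with the given Seifert weights. Collapse the circles over $F^*$ to points, and divide those over $SE^*$ by $\Z_2$. Along a fixed side with collar coordinate $a$, use $ae^{i\theta}\in\mathbb C$ as a coordinate. Along a special exceptional side with collar coordinate $b$, let $b$ take both signs and identify $(b,\theta)$ with $(-b,\theta+\pi)$. These charts are smoothly compatible. The principal sides give the boundary. The only singular charts are $(\mathbb C\times\R)/\pm1$, at corners between fixed and special exceptional sides.

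Choose an invariant metric that is a product near the boundary, and rescale it so that $\Ric>-g$. The orientation double cover is a manifold with totally geodesic boundary, and $X_0$ is its quotient by an isometric involution. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:closed}]
If $\partial X^*=\emptyset$, there are no fixed points by Proposition \ref{P:orbit}. By Lemma \ref{L:finite}, $X$ is a closed $3$-manifold. The action is equivalent to a smooth one \cite{R}, which preserves a Riemannian metric.

Suppose $\partial X^*\neq\emptyset$. A principal point over $\partial X^*$ would have a half-space neighborhood, so $\partial X^*=F^*\cup SE^*$. By Proposition \ref{P:orbit}, $X^*$ is admissible. As $SE^*$ has finitely many components, so does $F^*$. The space $X_0$ of Proposition \ref{P:models} then has no boundary, and it is equivariantly homeomorphic to $X$ by Corollary \ref{C:unique}.
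\end{proof}

\section{Topological and equivariant classification in the general case}\label{S:general}

It remains to realize all admissible weighted surfaces. Fix $N>3$ and put $q=N-3$. For a Riemannian $3$-manifold with measure $e^f\mathrm{vol}_g$, write
\[
\Ric_N(g,f)=\Ric_g-\Hess f-q^{-1}df\otimes df.
\]
A compact weighted manifold with convex boundary and $\Ric_N\geq-g$ is $\RCD(-1,N)$ \cite{Han}. The conformal change formulas give
\begin{equation}\label{E:conf}
\Ric_N(e^{2\varphi}g,f+\psi)=\Ric_N(g,f)+Q_g(\varphi,\psi)+O\big(|df|(|d\varphi|+|d\psi|)\big),
\end{equation}
where
\begin{align*}
Q_g(\varphi,\psi)={}&-\Hess(\varphi+\psi)+d\varphi\otimes d\varphi+d\varphi\otimes d\psi+d\psi\otimes d\varphi\\
&-q^{-1}d\psi\otimes d\psi-\big(\Delta_g\varphi+|d\varphi|^2+\langle d\varphi,d\psi\rangle\big)g.
\end{align*}
We first make one hole in Euclidean space $(\R^3,g_E)$.

\begin{lemma}\label{L:model}
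There are smooth radial functions $\varphi>0$ and $\psi$ on $\{r\geq1\}\subset\R^3$, and a constant $c>0$, such that
\[
Q_{g_E}(\varphi,\psi)\geq c\,r^{-9/4}g_E,\qquad|\nabla^j\varphi|+|\nabla^j\psi|\leq Cr^{-j-1/4}\quad(j=0,1,2),
\]
and the boundary of $\{r\geq1\}$ is strictly convex for $e^{2\varphi}g_E$.
\end{lemma}

\begin{proof}
Let $t=\log r$, $a=1+\dot\varphi$ and $b=\dot\psi$, where the dot is $d/dt$. The radial and tangential eigenvalues of $r^2Q_{g_E}$ are
\[
-2\dot a-\dot b+ab-b^2/q\qquad\text{and}\qquad-\dot a+1-a^2-ab.
\]
The boundary is strictly convex exactly when $a(0)<0$. We look for solutions of $\dot a=\sigma(a)$ and $b=\omega(a)$, with $\sigma,\omega>0$ on $[-\delta,1)$. The eigenvalues become
\[
\mu_1=-(2+\omega')\sigma+a\omega-\omega^2/q,\qquad\mu_2=1-a^2-a\omega-\sigma .
\]
For $\delta>0$ small in terms of $q$, choose a smooth $\omega>0$ with the following properties:
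\begin{itemize}
\item $\omega'=-3$ on $[-\delta,\delta]$ and $\omega(\delta)=\frac12\min\{q,1\}\delta$;
\item $\omega<\min\{qa,1-a\}$ on $[\delta,1)$;
\item $\omega=(1-a)/2$ near $a=1$.
\end{itemize}
On $[-\delta,\delta]$, the choice $\sigma=\frac12$ gives $\mu_i=\frac12+O(\delta^2)>0$. At each point of $[\delta,1)$, every sufficiently small $\sigma>0$ gives $\mu_i>0$. Near $a=1$, the choice $\sigma=(1-a)/4$ gives
\[
\mu_1=(1-a)\Big(\frac a2-\frac38-\frac{1-a}{4q}\Big),\qquad\mu_2=(1-a)\Big(\frac34+\frac a2\Big).
\]
The $\mu_i$ are affine in $\sigma$. So a partition of unity gives a smooth $\sigma>0$, equal to $(1-a)/4$ near $1$, for which both $\mu_i/(1-a)$ have a positive lower bound.

Solve $\dot a=\sigma(a)$ with $a(0)=-\delta$. For large $t$, the function $1-a$ is a positive multiple of $e^{-t/4}$. The functions $\varphi=\int_t^\infty(1-a)$ and $\psi=-\int_t^\infty\omega(a)$ have the required properties.
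\end{proof}

\begin{lemma}\label{L:surgery}
Let $p$ be an interior point of a weighted $3$-manifold $(M,g,f)$ with $\Ric_N>-g$, and let $r=d(p,\cdot)$. For each sufficiently small $r_0$ and all sufficiently small $\lambda$, there are smooth functions $\varphi_\lambda\geq0$ and $\psi_\lambda$ of $r$ on $M\setminus B_\lambda(p)$ with the following properties.
\begin{enumerate}
\item They vanish for $r\geq r_0$, are bounded independently of $\lambda$, and tend to zero locally uniformly on $M\setminus\{p\}$ as $\lambda\to0$.
\item For $g_\lambda=e^{2\varphi_\lambda}g$, we have $\Ric_N(g_\lambda,f+\psi_\lambda)>-g_\lambda$, and the new boundary sphere is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the functions $\varphi(r/\lambda)$ and $\psi(r/\lambda)$. In normal coordinates, $g=g_E+O(r^2)$ and the Christoffel symbols are $O(r)$. By Lemma \ref{L:model}, the last two terms of \eqref{E:conf} add up to at least
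\[
(\lambda/r)^{1/4}\big(cr^{-2}-Cr^{-1}\big)g_E,
\]
with $C$ independent of $\lambda$. This is positive for $r\leq r_0$ if $r_0$ is small.

Multiply both functions by a fixed cut-off that equals $1$ for $r\leq r_0/2$ and $0$ for $r\geq r_0$. On the annulus $r_0/2\leq r\leq r_0$, the change in $\Ric_N$ is $O(\lambda^{1/4})$. So for small $\lambda$, the new tensor is everywhere greater than $-g\geq-g_\lambda$. After rescaling by $\lambda^{-1}$, the metrics near the new boundary converge smoothly to $e^{2\varphi}g_E$. This gives convexity.
\end{proof}

\begin{proposition}\label{P:realize}
Every admissible weighted surface $Y$ is the orbit space of a circle action on an $\RCD$ $3$-space satisfying $\RCD(-1,N)$. Equivariantly, this space is an orbifold as in Proposition \ref{P:models} minus at most countably many invariant open balls with disjoint closures.
\end{proposition}

\begin{proof}
A \emph{gap} is a component of $\partial Y\setminus F^*$ that is an arc and misses $SE^*$. All but finitely many components are gaps. Let $F_0$ be the union of $F^*$ and the gaps. Replacing $F^*$ by $F_0$ gives a weighted surface to which Proposition \ref{P:models} applies. Let $X_0$ be the resulting orbifold, with $f=0$. We identify $F_0$ with its fixed point set.

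\emph{Placing the holes.} Since $F^*$ has no isolated points, the closures of the gaps are disjoint and miss the endpoints of the arcs of $F_0$. Cut each circle of $F_0$ at a point of $F^*$ that is not an end of a gap. We can then identify each component of $F_0$ with $[0,1]$. Choose a countable dense subset of $F^*$ containing no end of a gap or of these intervals. Call its points, and the closures of the gaps, \emph{items}. The items are disjoint and have dense union. There is a further item between any two of them, and between an item and an end of $[0,1]$.

Enumerate the items, and assign images to them in turn, preserving their order in $[0,1]$. A new item determines the interval between the images of its nearest previously treated neighbors, where the ends of $[0,1]$ count as treated and are fixed. Let $p$ be the midpoint of that interval. If the item is a point, its image is $p$. If it is the closure of a gap, apply Lemma \ref{L:surgery} at $p$ to the current space $X_{j-1}$, obtaining $X_j$. Take $r_0$ so small that $B_{r_0}(p)$ misses the boundary, lies over a fixed collar of $\partial Y$, and meets the non-principal orbits only inside that interval. The image of the item is the fixed diameter of the closed ball $\overline B_\lambda(p)$. The surgery is equivariant because $p$ is fixed.

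Every interval left between images is eventually bisected, so the images have dense union. Hence the assignment is induced by an increasing homeomorphism of each copy of $[0,1]$, which takes the gaps onto the open fixed diameters of the removed balls.

\emph{Passing to the limit.} Let $d_j$ and $\m_j$ be the distance and measure of $X_j$. This space is $\RCD(-1,N)$ by (F5), since its orientation double cover has convex boundary and $\Ric_N>-g$. By Lemma \ref{L:surgery}(1), we can choose $\lambda$ at step $j$ so that the removed ball has diameter less than $2^{-j}$,
\[
d_{j-1}\leq d_j\leq d_{j-1}+2^{-j}\ \text{ on }X_j,\qquad\|\m_j-\m_{j-1}\|_{TV}\leq2^{-j}.
\]
For the upper bound on $d_j$, reroute paths around a small sphere centered at $p$.

On the compact set $X=\bigcap X_j$, the $d_j$ converge uniformly to an invariant distance $d\geq d_0$. So $d$ induces the subspace topology. The $\m_j$ converge to a measure $\m$ on $X$. The boundary spheres of the removed balls belong to $X$, so $X$ is $2^{-j}$-dense in $X_j$. Thus $X_j\to(X,d,\m)$ in the measured Gromov--Hausdorff sense. By uniform doubling $\m$ has full support, and by stability $X$ is $\RCD(-1,N)$. Its essential dimension is $3$, since an open set was left unchanged.

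Finally, $X^*$ is $Y$ minus half-disks with disjoint closures, whose sizes tend to zero if there are infinitely many. Replacing their diameters by their semicircles turns each boundary circle into a Jordan curve in its collar. By the Schoenflies theorem, $X^*$ is homeomorphic to $Y$ by a map supported in the collar that takes each semicircle to its diameter and fixes the rest of the boundary. The increasing homeomorphisms above also extend over the collar. Composing, we get an isomorphism $X^*\cong Y$ of weighted surfaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (1) follows from Lemmas \ref{L:surface} and \ref{L:finite} and Proposition \ref{P:orbit}. An equivariant homeomorphism preserves isotropy groups and Seifert weights, so (2) follows from Corollary \ref{C:unique}. Part (3) is Proposition \ref{P:realize}.

For (4), the case $\partial X^*=\emptyset$ is covered by Theorem \ref{T:closed}. Otherwise, by (2), we may take $X$ to be the space built in Proposition \ref{P:realize}. This gives the first assertion. If $F^*$ has finitely many components, $X$ is homeomorphic to the Alexandrov space of Proposition \ref{P:models}. If not, there are infinitely many gaps. The first $j$ boundary spheres span a subspace of dimension at least $j-1$ in $H_2(X_j;\Z_2)$, and hence in $H_2(X;\Z_2)$. A compact Alexandrov space has finitely generated homology, so $X$ is not homeomorphic to one.
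\end{proof}

\section{Borel conjecture for RCD spaces with circle symmetry}\label{S:Borel}

The application of Theorem \ref{T:NZ} given in \cite{NZ} carries over to our setting.

\begin{corollary}
Two closed, aspherical $\RCD$ $3$-spaces with effective, isometric circle actions are homeomorphic as soon as they are homotopy equivalent.
\end{corollary}

\begin{proof}
By Theorem \ref{T:closed}, both are homeomorphic to closed Alexandrov $3$-spaces with isometric circle actions. For these, the statement is \cite[Theorem 6.1]{NZ}.
\end{proof}

\end{document}
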